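\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ih}{\widehat{I}^{(N)}}

\title{A Short Consistency Proof for Mutual Information Estimation\\
in Discrete-Continuous Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutual information often has to be estimated from data that are neither discrete
nor continuous. Gao, Kannan, Oh and Viswanath introduced a $k$-nearest neighbor
estimator for such data, and their main theorem asserts that its bias and variance
vanish as the sample size $N$ grows. We give a short, self-contained proof. An
elementary covering lemma, applied to the empirical joint law and the product of
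its marginals, gives two distribution-free moment bounds. These turn convergence
in probability of one summand into mean-square convergence of the estimator. The
proof needs no exact distribution of the neighbor counts and no Efron--Stein
inequality. It also needs fewer hypotheses: it suffices that the mutual
information is finite, $k\to\infty$ and $k/N\to0$.
\end{abstract}

\section{Introduction}

Mutual information is a standard measure of dependence, used to select features,
to cluster data and to learn graphical models. In these tasks it must be estimated
from samples, and the sampled variables may have both atoms and a continuous part.
Gao, Kannan, Oh and Viswanath~\cite{gkov} adapted the nearest neighbor estimator
of Kraskov, St\"ogbauer and Grassberger~\cite{ksg} to this setting. Their main
result \cite[Theorems 1 and 2]{gkov} is that the adapted estimator is consistent
in mean square.

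Their argument consists of two long calculations. For the bias, they treat atoms
and non-atoms separately, derive conditional binomial laws for the neighbor
counts, expand the expected logarithms, and integrate against a beta density. For
the variance, they use the Efron--Stein inequality and follow the effect of
deleting one sample through nine cases.

This paper removes both calculations. Up to an error of $1/k$, the estimator is an
average of terms $\log F_i$, where $F_i$ estimates a Radon--Nikodym derivative $f$
at the $i$th sample $Z_i$. We show that
\[
F_1\to f(Z_1)\ \text{in probability},\qquad
\E\big[F_1^{-1/2}\big]\le C,\qquad
\E\big[F_1^{1/2}/f(Z_1)\big]\le C,
\]
where $C$ depends only on the dimension. Bias and variance then vanish by uniform
integrability, and the dependence between different $F_i$ never has to be
examined. Beyond basic measure theory and probability, everything we use is proved
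here.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:est} discusses earlier work
and defines the estimator. Section~\ref{sec:proof} states the theorem and deduces
it from two lemmas, which are proved in the appendix.

\section{Problem Formulation}
\label{sec:def}

Let $X$ and $Y$ take values in $\R^{d_x}$ and $\R^{d_y}$, each equipped with an
arbitrary norm. Write $Z=(X,Y)$, $d=d_x+d_y$, $\mu=P_{XY}$ and
$\nu=P_X\times P_Y$. As in~\cite{gkov}, we assume throughout that $\mu\ll\nu$.

\begin{definition}
With $f=d\mu/d\nu$, the mutual information of $X$ and $Y$ is
$I(X;Y)=\int\log f\,d\mu$.
\end{definition}

We have $0<f(Z)<\infty$ almost surely. Since $f\log f\ge-1/e$, the mutual
information is finite exactly when $\int|\log f|\,d\mu<\infty$.

Give $\R^d$ the norm $\|(x,y)\|=\max\{\|x\|,\|y\|\}$. For $r\ge0$ let
\[
B(z,r)=\{w:\|w-z\|\le r\},\qquad U(z,r)=\{z\}\cup\{w:\|w-z\|<r\}.
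\]
These are the closed and the open ball, except that $U(z,0)=\{z\}$. This
convention lets us treat atoms together with all other points. For $z=(x,y)$, the
ball $B(z,r)$ is the product of the closed balls $B(x,r)$ and $B(y,r)$.

\section{Estimators of Mutual Information}
\label{sec:est}

\subsection{Review of Earlier Work}

{\em Mixed data}: The closest work is~\cite{gkov} itself. Rahimzamani et
al.~\cite{ravk} extend it to multivariate information measures, with the same
hypotheses and the same plan of proof. Mesner and Shalizi~\cite{ms} modify the
estimator so that it counts all tied neighbors. Their bias theorem asks only
$k\to\infty$ and $k/N\to0$ of $k$, but assumes that $f$ is bounded and that the
atoms are nowhere dense.

{\em Continuous data}: Pointwise convergence followed by domination through a
maximal inequality is an established approach to nearest neighbor entropy
estimation; see Biau and Devroye~\cite{bd} and Devroye and Gy\"orfi~\cite{dg}.
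Jiao, Gao and Han~\cite{jgh} use the Besicovitch maximal inequality for a pair of
measures in that problem. Gorle and Weissman~\cite{gw} obtain uniform
integrability from fractional moments of the counts in a Gaussian model, and bound
the variance by Efron--Stein. Combining exchangeability with a geometric counting
bound goes back to Stone~\cite{stone}.

{\em Tools}: Lemma~\ref{lem:cover} is an elementary form of the Besicovitch
covering lemma, proved by the usual greedy selection and radial projection
(compare~\cite{fl,hochman}). Lemma~\ref{lem:diff} is the Lebesgue--Besicovitch
differentiation theorem (see~\cite{rigot}), on which \cite{gkov} also relies.
Lemma~\ref{lem:sphere} is due to Hochman~\cite{hochman}; our proof combines his
idea of nested spheres with a density point argument. Lemma~\ref{lem:ratio} is a
form of the classical ratio limit theorem for empirical distribution functions
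(see~\cite{wellner}). The contribution of this paper is the pair of moment bounds
in Lemma~\ref{lem:moment}, and the way they dispose of bias and variance together.

\subsection{The Mixed Estimator}

Let $Z_i=(X_i,Y_i)$, $i\ge1$, be independent with law $\mu$. The estimator uses
$Z_1,\dots,Z_N$ and an integer $1\le k<N$. For each $i\le N$, let $j$ range over
$\{1,\dots,N\}\setminus\{i\}$ and define:
\begin{itemize}
\item $\rho_i$, the $k$th smallest of the distances $\|Z_j-Z_i\|$;
\item $\tilde k_i=k$ if $\rho_i>0$, and $\tilde k_i=\#\{j:Z_j=Z_i\}$ if
$\rho_i=0$;
\item $n_{x,i}=\#\{j:\|X_j-X_i\|\le\rho_i\}$ and
$n_{y,i}=\#\{j:\|Y_j-Y_i\|\le\rho_i\}$.
\end{itemize}
With $\psi$ the digamma function, the estimator of \cite[Algorithm 1]{gkov} is
\[
\Ih=\frac1N\sum_{i=1}^N
\Big(\psi(\tilde k_i)+\log N-\log(n_{x,i}+1)-\log(n_{y,i}+1)\Big).
\]
Let $u_i$ and $b_i$ count the $j\ne i$ with $Z_j$ in $U(Z_i,\rho_i)$ and in
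$B(Z_i,\rho_i)$, respectively. Whether or not $\rho_i=0$,
\begin{equation}
\max\{k,u_i\}\ \le\ \tilde k_i\ \le\ b_i\ \le\ \min\{n_{x,i},n_{y,i}\}.
\label{eq:counts}
\end{equation}
Define
\[
F_i=\frac{N\tilde k_i}{(n_{x,i}+1)(n_{y,i}+1)},\qquad
J_N=\frac1N\sum_{i=1}^N\log F_i .
\]
By~\eqref{eq:counts} and the bound $|\psi(m)-\log m|\le1/m$,
\begin{equation}
0<F_i\le N,\qquad |\Ih-J_N|\le1/k .
\label{eq:reduce}
\end{equation}
Including $j=i$ in the counts $\tilde k_i,n_{x,i},n_{y,i}$ would change $\Ih$ by
at most $3/k$, so the theorem below covers that convention too.

We also evaluate the estimate at other points. Let $F(z)$ be the value of $F_1$
when $Z_1$ is replaced by $z$. The random function $F$ depends only on
$Z_2,\dots,Z_N$, and $F_1=F(Z_1)$. We write $\rho,\tilde k,n_x,n_y,u,b$ for the
radius and counts at $z$. They also satisfy~\eqref{eq:counts}.

\section{Proof of Consistency}
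\label{sec:proof}

\begin{thm}
\label{thm:main}
Assume that
\begin{enumerate}
\item $k=k_N\to\infty$ and $k_N/N\to0$;
\item $\int|\log f|\,d\mu<\infty$.
\end{enumerate}
Then $\E\big[(\Ih-I(X;Y))^2\big]\to0$. Equivalently, $\E[\Ih]\to I(X;Y)$ and
$\operatorname{Var}[\Ih]\to0$.
\end{thm}

This contains Theorems 1 and 2 of~\cite{gkov}. The first of those also assumes
that $\mu$ has finitely many atoms and that $k\log N/N\to0$. The second assumes
further that $(k\log N)^2/N\to0$. Like those two statements, ours asserts no rate;
we do not recover the variance rate that appears within the proof in~\cite{gkov}.

The proof uses two lemmas, each about a single summand.

\begin{lemma}
\label{lem:moment}
For all $1\le k<N$, we have $\E\big[F_1^{-1/2}\big]\le3^{d+2}$ and
$\E\big[F_1^{1/2}/f(Z_1)\big]\le3^{d+2}$.
\end{lemma}

\begin{lemma}
\label{lem:point}
Under Assumption 1, $F_1\to f(Z_1)$ in probability.
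\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:reduce} it suffices to show that $J_N\to I(X;Y)$ in $L^2$. Put
\[
\ell_i=\log f(Z_i),\qquad T_i=\min\{2|\ell_i|,\log N\},\qquad
W_i=\max\{0,\,-\log F_i,\,\log F_i-2\ell_i\},
\]
and let a bar denote the average over $i\le N$. Since $\log F_i\le\log N$,
\begin{equation}
|\log F_i|\le T_i+W_i .
\label{eq:dom}
\end{equation}
The $W_i$ are identically distributed, and
$e^{W_1/2}\le1+F_1^{-1/2}+F_1^{1/2}/f(Z_1)$. By Lemma~\ref{lem:moment}, $W_1$ is
bounded in $L^4$ uniformly in $N$. By the triangle inequality, so is
$\overline W$.

The difference $\log F_1-\ell_1$ tends to $0$ in probability by
Lemma~\ref{lem:point}. It is uniformly integrable, because its absolute value is
at most $3|\ell_1|+W_1$. So it tends to $0$ in $L^1$. By symmetry and the $L^1$
law of large numbers,
\begin{equation}
\E|J_N-I(X;Y)|\le\E|\log F_1-\ell_1|+\E|\overline\ell-I(X;Y)|\to0 .
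\label{eq:L1}
\end{equation}

Averaging~\eqref{eq:dom} gives
\[
|J_N|\le2\E|\ell_1|+\overline W+|\overline T-\E\overline T| .
\]
The first term is a constant and the second is bounded in $L^4$. The third has
second moment at most $(\log N)^2/N\to0$, because the $T_i$ are independent and
lie in $[0,\log N]$. Hence the sequence $J_N^2$ is uniformly integrable, and the
convergence in~\eqref{eq:L1} holds in $L^2$.
\end{proof}

\section*{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:moment}}

All the geometry in this paper comes from the following covering lemma.

\begin{lemma}
\label{lem:cover}
\begin{enumerate}
\item[(a)] Let $r_1\ge\dots\ge r_m\ge0$, and suppose $z_j\notin U(z_i,r_i)$
whenever $i<j$. Then no point lies in more than $3^d$ of the balls $B(z_i,r_i)$.
\item[(b)] Let $\alpha,\beta$ be finite Borel measures on $\R^d$, let $t>0$, and
let $A$ be a finite set. Suppose each $z\in A$ has a radius $r_z\ge0$ with
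$\beta(B(z,r_z))\ge t\,\alpha(U(z,r_z))$. Then
\[
\alpha(A)\le3^d\beta(\R^d)/t .
\]
The same holds for a bounded Borel set $A$ if the $r_z$ take finitely many values,
all positive.
\end{enumerate}
\end{lemma}

Let $\mu_m$ be the empirical law of $Z_1,\dots,Z_m$, and let
$\nu_m=m^{-2}\sum_{i,j\le m}\delta_{(X_i,Y_j)}$ be the product of its marginals.
We apply (b) to this pair, once in each order. Each application gives a tail bound
of the form $\PP(V>t)\le c/t$ for all $t>0$, and such a bound implies
\begin{equation}
\E\sqrt V\le1+\int_1^\infty c\,s^{-2}\,ds=1+c .
\label{eq:tail}
\end{equation}

{\em First bound}: By~\eqref{eq:counts},
$N\mu_N(U(Z_i,\rho_i))=u_i+1\le2\tilde k_i$. Therefore
\[
\nu_N(B(Z_i,\rho_i))=\frac{(n_{x,i}+1)(n_{y,i}+1)}{N^2}
=\frac{\tilde k_i}{NF_i}\ge\frac{\mu_N(U(Z_i,\rho_i))}{2F_i}.
\]
Apply (b) with $\alpha=\mu_N$, $\beta=\nu_N$ and $A=\{Z_i:1/F_i>t\}$. It shows
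that the fraction of indices $i$ with $1/F_i>t$ is at most $2\cdot3^d/t$. Taking
expectations gives $\PP(1/F_1>t)\le2\cdot3^d/t$, and~\eqref{eq:tail} applies.

{\em Second bound}: Let $m=N+1$ and $Z'=(X_1,Y_m)$. The point $Z'$ has law $\nu$
and is independent of the function $F$. With the radius and counts taken at $Z'$,
\begin{equation}
\frac{\mu_m(B(Z',\rho))}{\nu_m(B(Z',\rho))}
\ge\frac{m\tilde k}{(n_x+2)(n_y+2)}\ge\frac{F(Z')}4 .
\label{eq:cross}
\end{equation}
Let $A$ be the set of points $z=(X_i,Y_j)$, $i,j\le m$, such that
$\mu_m(B(z,r))\ge(t/4)\,\nu_m(B(z,r))$ for some $r\ge0$. Part (b) with
$\alpha=\nu_m$ and $\beta=\mu_m$ gives $\nu_m(A)\le4\cdot3^d/t$. Permuting the
samples leaves $A$ unchanged, so $\PP((X_i,Y_j)\in A)$ is the same for all
$m(m-1)$ pairs $i\ne j$. Together with~\eqref{eq:cross}, this gives
\[
\PP(F(Z')>t)\le\PP(Z'\in A)\le\frac m{m-1}\,\E[\nu_m(A)]\le\frac{8\cdot3^d}t .
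\]
Finally, $Z_1$ has law $f\,d\nu$ and is also independent of $F$.
By~\eqref{eq:tail},
\[
\E\bigg[\frac{F_1^{1/2}}{f(Z_1)}\bigg]
=\E\int_{\{f>0\}}F^{1/2}\,d\nu\le\E\big[F(Z')^{1/2}\big]
\le1+8\cdot3^d\le3^{d+2}.
\]
This proves Lemma~\ref{lem:moment}.\qed

\subsection{Proof of Lemma~\ref{lem:cover}}

(a) Translate the given point to the origin and discard the balls that miss it.
The remaining centers are distinct, and
$\|z_i-z_j\|\ge\max\{r_i,r_j\}\ge\max\{\|z_i\|,\|z_j\|\}$ for $i\ne j$. Put
$e_i=z_i/\|z_i\|$, or $e_i=0$ if $z_i=0$. If $p=\|z_i\|\ge q=\|z_j\|>0$, then
\[
p\le\|z_i-z_j\|=\|(p-q)e_i+q(e_i-e_j)\|\le p-q+q\|e_i-e_j\| .
\]
So $\|e_i-e_j\|\ge1$, which also holds if one of the two centers is $0$. The open
balls of radius $1/2$ about the $e_i$ are thus disjoint and lie in $B(0,3/2)$. By
comparing volumes, there are at most $3^d$ of them.

(b) Choose $z_1,z_2,\dots$ in turn, taking $z_j$ to have the largest radius $r_j$
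among the points of $A$ outside $\bigcup_{i<j}U(z_i,r_i)$. The process stops,
either because $A$ is finite or because the centers are uniformly separated in a
bounded set. At that stage the sets $U(z_j,r_j)$ cover $A$, and (a) gives
\[
t\,\alpha(A)\le\sum_j t\,\alpha(U(z_j,r_j))\le\sum_j\beta(B(z_j,r_j))
\le3^d\beta(\R^d),
\]
as required.\qed

\section{Proof of Lemma~\ref{lem:point}}

We use three known facts, whose proofs follow the main argument. The first
identifies $f$ as a limit of ratios of masses.

\begin{lemma}
\label{lem:diff}
Let $\alpha$ be a finite Borel measure on $\R^d$ and let $g\in L^1(\alpha)$. For
$\alpha$-almost every $z$, the $\alpha$-average of $g$ over $B(z,r)$ tends to
$g(z)$ as $r\downarrow0$.
\end{lemma}

The second handles ties. A mixed law can give positive mass to a sphere, and then
$b$ can exceed $k$ although $\rho>0$. (The beta law for $\mu(B(z,\rho))$ used
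in~\cite{gkov} presupposes that spheres about $z$ have mass zero.)

\begin{lemma}
\label{lem:sphere}
For $\mu$-almost every $z$, $\mu(U(z,r))/\mu(B(z,r))\to1$ as $r\downarrow0$.
\end{lemma}

The third compares counts with masses. It is uniform in the radius, so it applies
at the random radius $\rho$.

\begin{lemma}
\label{lem:ratio}
Take $n$ independent real random variables with law $\lambda$. For a half-line $H$
of the form $(-\infty,r)$ or $(-\infty,r]$, let $C(H)$ be the number of them in
$H$. As $n,k\to\infty$,
\[
\sup_H\frac{|n\lambda(H)-C(H)|}{C(H)+k}\to0\quad\text{in probability}.
\]
\end{lemma}

Apply Lemma~\ref{lem:diff} with $\alpha=\nu$ and $g=f$, and apply
Lemma~\ref{lem:sphere}. Since $\mu\ll\nu$, $\mu$-almost every $z=(x,y)$ lies in
the support of $\mu$ and satisfies
\begin{equation}
\frac{\mu(B(z,r))}{\nu(B(z,r))}\to f(z),\qquad
\frac{\mu(U(z,r))}{\mu(B(z,r))}\to1\qquad(r\downarrow0).
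\label{eq:limits}
\end{equation}
Fix such a $z$. Because $F$ is independent of $Z_1$, bounded convergence reduces
the lemma to showing that $F(z)\to f(z)$ in probability. In the rest of this
argument limits are in probability, and $\sim$ means that a ratio tends to $1$.

For fixed $r>0$, the fraction of samples in $B(z,r)$ tends to $\mu(B(z,r))>0$,
while $k/N\to0$. Hence $\rho\to0$. If $z$ is not an atom of $\mu$, then $\rho>0$
almost surely. If it is an atom, the ratios in~\eqref{eq:limits} equal their
limits at $r=0$. So~\eqref{eq:limits} holds in probability with $r=\rho$.

Let $n=N-1$, and apply Lemma~\ref{lem:ratio} to each of the sequences
$\|Z_j-z\|$, $\|X_j-x\|$ and $\|Y_j-y\|$, $2\le j\le N$. Since $b,n_x,n_y\ge k$
and $u\le b$, we obtain
\[
b\sim n\mu(B(z,\rho)),\quad n_x\sim nP_X(B(x,\rho)),\quad
n_y\sim nP_Y(B(y,\rho)),\quad\frac{u-n\mu(U(z,\rho))}b\to0 .
\]
The first and last of these, with~\eqref{eq:limits}, give $u\sim b$. As
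$u\le\tilde k\le b$, also $\tilde k\sim b$. Therefore
\[
F(z)\sim\frac{nb}{n_xn_y}\sim\frac{\mu(B(z,\rho))}{\nu(B(z,\rho))}\to f(z).
\]
This proves Lemma~\ref{lem:point}.\qed

\subsection{Proof of Lemma~\ref{lem:diff}}

We recall the textbook argument, to show that it works for every norm. For $z$ in
the support of $\alpha$ and $h\in L^1(\alpha)$, let $Mh(z)$ be the supremum over
$r>0$ of the averages of $|h|$ on $B(z,r)$. Rational $r$ suffice, by right
continuity. So $\{Mh>t\}$ is an increasing union of bounded Borel sets, each of
which needs only finitely many radii. Lemma~\ref{lem:cover}(b) with
$d\beta=|h|\,d\alpha$ then gives $\alpha\{Mh>t\}\le3^d\|h\|_1/t$.

Write $g=\varphi+h$ with $\varphi$ continuous and $\|h\|_1\le\varepsilon$. As
$r\downarrow0$, the upper limit of the distance from $g(z)$ to the average of $g$
is at most $Mh(z)+|h(z)|$. This exceeds $2t$ on a set of measure at most
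$(3^d+1)\varepsilon/t$. Let $\varepsilon\to0$ and then $t\to0$.\qed

\subsection{Proof of Lemma~\ref{lem:sphere}}

Write $S(z,r)=B(z,r)\setminus U(z,r)$ and fix $0<\varepsilon<1$. Let $A_0$ be the
set of $z$ such that $\mu(S(z,r))\ge\varepsilon\mu(B(z,r))$ for arbitrarily small
$r>0$. It suffices to show that $\mu(A_0)=0$. The set $A_0$ is Borel: the function
$(1-\varepsilon)\mu(B(z,r))-\mu(U(z,r))$ is upper semicontinuous, so the
inequality defines a closed subset of $\R^d\times(0,1/j)$, whose projection to
$\R^d$ is $\sigma$-compact for each $j$.

Suppose $\mu(A_0)>0$, and let $A\subseteq A_0$ be any Borel set of positive mass.
Lemma~\ref{lem:diff}, applied to the indicator of $A$, gives a point $z\in A$ with
$\mu(B(z,r)\setminus A)<\varepsilon\mu(B(z,r))$ for all small $r>0$. Hence
$\mu(A\cap S(z,r))>0$ for arbitrarily small $r>0$.

Repeating this step gives points $z_i\in A_{i-1}$ and radii $r_1>r_2>\dots>0$ such
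that each set $A_i=A_{i-1}\cap S(z_i,r_i)$ has positive mass. For $i<j$, the point
$z_j$ lies on $S(z_i,r_i)$ and so is outside $U(z_i,r_i)$. Yet any point of $A_m$
lies in all of $B(z_1,r_1),\dots,B(z_m,r_m)$. For $m>3^d$ this contradicts
Lemma~\ref{lem:cover}(a).\qed

\subsection{Proof of Lemma~\ref{lem:ratio}}

Generate the variables by applying the quantile function of $\lambda$ to
independent uniform variables with order statistics $V_1<\dots<V_n$. Set $V_0=0$
and $V_{n+1}=1$. The preimage of $H$ is an initial interval of length
$\lambda(H)$, so $C(H)=j$ implies $V_j\le\lambda(H)\le V_{j+1}$. The supremum in
the lemma is therefore at most $2\delta+1/k$, where
\[
\delta=\max_{0\le j\le n+1}\frac{|nV_j-j|}{j+k}.
\]
By the standard representation of uniform order statistics, we may take
$V_j=\Gamma_j/\Gamma_{n+1}$, where $\Gamma_j$ is the $j$th partial sum of a
sequence of independent exponential variables of mean one. With
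$c=n/\Gamma_{n+1}$,
\[
\delta\le|c-1|+c\,\sup_{j\ge0}\frac{|\Gamma_j-j|}{j+k}.
\]
The strong law gives $\Gamma_j-j=o(j)$ almost surely. Hence $c\to1$ as
$n\to\infty$, and the last supremum tends to $0$ as $k\to\infty$.\qed

\end{document}
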